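\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Urd}{\frac{\mathrm{d}^+}{\mathrm{d}t}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title[Well-posedness of gradient descent-ascent flows]{On the well-posedness of gradient descent-ascent flows in metric spaces: a short proof}
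\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gradient descent-ascent (GDA) flows on a product of two complete metric spaces can be described by a system of evolution variational inequalities (EVIs).
Isobe and Shimoyama proved that this system is well posed for convex-concave functionals with a locally Lipschitz coupling.
Their proof solves a saddle point problem at each time step and rests on a minimax theorem, slope estimates for resolvents, and the Crandall--Liggett method.
We give a short, self-contained proof of the same theorem that needs none of these tools.
Each player takes a proximal step against the previous position of the other, so that a time step is an ordinary minimization.
One discrete inequality then yields the a priori bounds, the convergence of the scheme, and the EVIs, directly for all initial values in the closure of the domain.
\end{abstract}

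\maketitle
\tableofcontents

\section{Introduction}

In a gradient descent-ascent (GDA) flow, one player moves so as to decrease a functional $\phi(x,y)$ while a second player moves so as to increase it.
Such flows go back to Arrow, Hurwicz and Uzawa \cite{AHU}, and in Hilbert spaces they are generated by the monotone operators of Rockafellar \cite{Rock}.
Motivated by games on Wasserstein spaces, Isobe and Shimoyama \cite{IS} formulated them on complete metric spaces and proved their well-posedness.

The construction in \cite{IS} is implicit in time, as is the later one of Conger, Hoffmann and Savar\'e \cite{CHS}.
Every step is an equilibrium problem, so an existence theory for equilibria in metric spaces has to be developed first.
This paper shows that the well-posedness theorem of \cite{IS} can be proved without solving any equilibrium problem.
We reduce the system to one inequality and prove contraction (Section~\ref{sec:evi}), and then construct the flow by successive minimizations (Section~\ref{sec:existence}).
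The proofs quote no result from the literature.

\subsection{Problem setting}

Let $(X,d_X)$ and $(Y,d_Y)$ be complete metric spaces, and give $Z:=X\times Y$ the distance $d:=(d_X^2+d_Y^2)^{1/2}$.
Fix $\lambda\in\R$ and $\phi\colon Z\to[-\infty,+\infty]$.
The effective domain of $\phi$ is $D:=D_X\times D_Y$, where
\[
D_X:=\{x\mid \phi(x,\cdot)<+\infty\text{ on }Y\},\qquad
D_Y:=\{y\mid \phi(\cdot,y)>-\infty\text{ on }X\}.
\]
We write $\Urd$ for the upper right Dini derivative.

\begin{definition}[Solutions of the EVIs]\label{def:evi}
Let $0<T\le+\infty$.
A \emph{solution on $[0,T)$} is a continuous curve $w=(u,v)\colon[0,T)\to Z$ such that, for every $t\in(0,T)$, we have $w_t\in D$ and
\begin{equation}\label{eq:EVIs}\tag{EVIs$_\lambda$}
\left\{
\begin{aligned}
&\frac12\Urd d_X^2(u_t,x)+\frac\lambda2 d_X^2(u_t,x)+\phi(u_t,v_t)\le\phi(x,v_t),\\
&\frac12\Urd d_Y^2(v_t,y)+\frac\lambda2 d_Y^2(v_t,y)+\phi(u_t,y)\le\phi(u_t,v_t)
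\end{aligned}
\right.
\end{equation}
for all $(x,y)\in D$.
\end{definition}

A function $f$ on a metric space with distance $d$ is \emph{$\kappa$-convex along} a continuous curve $(\gamma_t)_{t\in[0,1]}$ if
\begin{equation}\label{eq:convex}
f(\gamma_t)\le(1-t)f(\gamma_0)+tf(\gamma_1)-\frac\kappa2t(1-t)d^2(\gamma_0,\gamma_1)\quad\text{for }t\in[0,1].
\end{equation}
The following hypotheses are those of \cite[Theorem~1.4]{IS}, including the standing assumptions of that paper.

\begin{assumption}[Domain and closedness]\label{ass:closed}
The set $D$ is nonempty.
For $y\in D_Y$, the function $\phi(\cdot,y)$ is lower semicontinuous on $X$ and equals $+\infty$ outside $D_X$.
For $x\in D_X$, the function $\phi(x,\cdot)$ is upper semicontinuous on $Y$ and equals $-\infty$ outside $D_Y$.
\end{assumption}

\begin{assumption}[Locally Lipschitz coupling]\label{ass:decomp}
On $D$ we have
\[
\phi(x,y)=\varphi(x,y)+\psi_X(x)+\psi_Y(y),
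\]
where $\psi_X\colon X\to(-\infty,+\infty]$ is lower semicontinuous, $\psi_Y\colon Y\to[-\infty,+\infty)$ is upper semicontinuous, and $\varphi\colon Z\to\R$ is Lipschitz on some neighborhood of each point.
\end{assumption}

\begin{assumption}[Convex-concavity]\label{ass:convex}
Given $(x,y)\in Z$ and $(x_0,y_0),(x_1,y_1)\in D$, one can join $x_0$ to $x_1$ by a continuous curve $\gamma$, and $y_0$ to $y_1$ by a continuous curve $\sigma$, so that
\[
\phi(\cdot,y')+\frac1{2\tau}d_X^2(\cdot,x)
\qquad\text{and}\qquad
-\phi(x',\cdot)+\frac1{2\tau}d_Y^2(\cdot,y)
\]
are $(\tau^{-1}+\lambda)$-convex along $\gamma$ and $\sigma$, respectively, whenever $(x',y')\in Z$, $\tau>0$ and $1+\lambda\tau>0$.
\end{assumption}

\subsection{Summary of main results}

Our contribution is a new proof of the following theorem.

\begin{theorem}[Well-posedness, {\cite[Theorem~1.4]{IS}}]\label{thm:main}
Under Assumptions \ref{ass:closed}--\ref{ass:convex}, every $w_0\in\overline D$ is the initial value of exactly one solution $t\mapsto S_t[w_0]$ on $[0,+\infty)$.
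Moreover,
\begin{equation}\label{eq:stability}
d(S_t[w_0],S_t[\tilde w_0])\le\e^{-\lambda t}d(w_0,\tilde w_0)\quad\text{for }w_0,\tilde w_0\in\overline D\text{ and }t\ge0.
\end{equation}
In particular, $w_0^n\to w_0$ in $\overline D$ implies $S_t[w_0^n]\to S_t[w_0]$ for every $t>0$.
\end{theorem}

We obtain the solution from the \emph{semi-implicit scheme}
\begin{equation}\label{eq:scheme}
\begin{aligned}
x_{n+1}&:=\argmin_{x\in X}\Big\{\phi(x,y_n)+\frac1{2\tau}d_X^2(x,x_n)\Big\},\\
y_{n+1}&:=\argmax_{y\in Y}\Big\{\phi(x_n,y)-\frac1{2\tau}d_Y^2(y,y_n)\Big\},
\end{aligned}
\end{equation}
whose two lines are independent of each other.
The key observation is that freezing the opponent causes an error of at most a constant times the step length $\delta$, because $\varphi$ is locally Lipschitz.
Minimality provides a spare term $\delta^2/(2\tau)$, which absorbs this error up to $O(\tau)$.
The result is a discrete EVI (Lemma~\ref{lem:step}), and the existence proof consists of testing it at different points.
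\begin{itemize}
\item Tested at a fixed point, it keeps the scheme in a ball where $\varphi$ is Lipschitz.
\item Tested at the previous iterate, it shows that the energy $\psi_X-\psi_Y$ grows by at most $O(\tau)$ per step.
\item Tested at the iterates of a second scheme, it gives a Cauchy estimate in which the energy increments telescope.
\item Tested at an arbitrary point and averaged in time, it shows that the limit enters $D$ immediately and satisfies \eqref{eq:EVIs} at every positive time.
\end{itemize}

This removes the minimax theorem \cite[Section~2]{IS}, the integral characterization of solutions \cite[Section~3]{IS}, and the theory of resolvents and slopes \cite[Sections~4.1 and~4.2]{IS}.
It also removes the Crandall--Liggett recursion and the separate passage from initial values of finite slope to $\overline D$ \cite[Section~4.3]{IS}.
In exchange, the construction is local in time, and a short continuation argument is needed at the end.

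\begin{remark}[Scope]
Assumption~\ref{ass:convex} enters only through Lemma~\ref{lem:reduction}(ii).
Hence the theorem remains true if the curves are allowed to depend on $\tau$ and on the frozen variables $(x',y')$.
We do not reprove the other results of \cite{IS}, such as the convergence of the implicit scheme, the statements for merely continuous $\varphi$, or the decay of the duality gap.
\end{remark}

\subsection{Related works}

We indicate the closest results and the sources of the individual ideas.

\medskip\noindent\textbf{Implicit schemes for GDA flows.}
The proof in \cite{IS} defines a resolvent as the saddle point of a penalized functional and adapts the method of Crandall and Liggett \cite{CL}.
Resolvents of saddle functions on Hadamard spaces are studied by Kohsaka \cite{Koh}.
Conger, Hoffmann and Savar\'e \cite{CHS} treat EVIs driven by general dissipative bifunctions, which include non-zero-sum games not considered here.
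Inequality \eqref{eq:single} below is of their form, and it also appears in the estimates of \cite{IS}.
They solve a system of variational inequalities at each step, assuming convexity along interpolations of arbitrary finite families of points, and prove convergence by a doubling integration method.

\medskip\noindent\textbf{Semi-implicit schemes.}
Freezing the interaction is a known device.
Di Francesco and Fagioli \cite{DF} used it for two-species equations in Wasserstein space; see also \cite{CaL,Lab}.
There the limit is a weak solution of a PDE, obtained by compactness, which is not available under the present assumptions.
In linear spaces, \eqref{eq:scheme} is the auxiliary problem iteration for equilibrium problems; see the survey \cite{BCPP}.
Absorbing a Lipschitz error into the proximal term is familiar from the analysis of subgradient methods.

\medskip\noindent\textbf{Gradient flows on metric spaces.}
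The derivation of a discrete EVI from convexity, and the comparison of two schemes by affine interpolation of squared distances, follow Ambrosio, Gigli and Savar\'e \cite[Section~4.1]{AGS}; see \cite{NSV} for the Hilbert case.
Two-time inequalities like \eqref{eq:twotime} are standard for gradient flows \cite[Theorem~3.3]{MS}, and continuation by contraction is standard for nonlinear semigroups.
The penalization in Proposition~\ref{prop:contraction} is borrowed from the theory of viscosity solutions \cite{CLi}.

\section{Reduction to one inequality and the contraction property}\label{sec:evi}

The aim of this section is to rewrite the problem on $Z$ and to settle uniqueness.
Assumptions \ref{ass:closed}--\ref{ass:convex} are in force from now on.
For $z=(x,y)\in Z$ and $a=(x',y')$, put
\begin{align*}
b(z,a)&:=\phi(x,y')-\phi(x',y)\in(-\infty,+\infty]&&(a\in D),\\
c(z,a)&:=\varphi(x,y')-\varphi(x',y)&&(a\in Z).
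\end{align*}
Then $b$ is finite and antisymmetric on $D\times D$, and $c$ is locally Lipschitz and antisymmetric on $Z\times Z$.
Define the \emph{energy} by $\psi(z):=\psi_X(x)-\psi_Y(y)\in\R$ for $z\in D$, and by $\psi(z):=+\infty$ for $z\notin D$.

\begin{lemma}[Reduction]\label{lem:reduction}
The following statements hold.
\begin{enumerate}
\item[(i)] The function $\psi$ is lower semicontinuous on $Z$, and
\begin{equation}\label{eq:split}
b(z,a)=\psi(z)-\psi(a)+c(z,a)\quad\text{for }z\in Z,\ a\in D.
\end{equation}
\item[(ii)] Let $z\in D$, $\tau>0$ and $1+\lambda\tau>0$.
Any two points of $D$ are joined by a continuous curve along which $b(\cdot,z)+\frac1{2\tau}d^2(\cdot,z)$ is $(\tau^{-1}+\lambda)$-convex.
\item[(iii)] In Definition~\ref{def:evi}, the system \eqref{eq:EVIs} is equivalent to
\begin{equation}\label{eq:single}
\frac12\Urd d^2(w_t,a)+\frac\lambda2d^2(w_t,a)+b(w_t,a)\le0\quad\text{for all }a\in D.
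\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $z\in D$, identity \eqref{eq:split} follows from Assumption~\ref{ass:decomp}.
For $z\notin D$, both sides are $+\infty$ by Assumption~\ref{ass:closed}.
The latter assumption also makes $b(\cdot,a)$ lower semicontinuous, and $\psi$ differs from it by a continuous function.

(ii) Add the two convexity inequalities of Assumption~\ref{ass:convex} with $(x',y')=(x,y)=z$.

(iii) Adding the two lines of \eqref{eq:EVIs} gives \eqref{eq:single}, since $\limsup$ is subadditive.
Conversely, fix $t$ and take $a=(x,v_t)$ in \eqref{eq:single}.
We have $d_X^2(u_s,x)\le d^2(w_s,a)$ for all $s$, with equality at $s=t$, and the first line of \eqref{eq:EVIs} follows.
The choice $a=(u_t,y)$ gives the second line.
\end{proof}

\begin{proposition}[$\lambda$-contraction]\label{prop:contraction}
Any two solutions $w,\tilde w$ on $[0,T)$ satisfy $d(w_t,\tilde w_t)\le\e^{-\lambda t}d(w_0,\tilde w_0)$ for $t\in[0,T)$.
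\end{proposition}

\begin{proof}
Put $f(s,t):=\e^{\lambda(s+t)}d^2(w_s,\tilde w_t)$.
By \eqref{eq:single} and the antisymmetry of $b$, the partial upper right Dini derivatives satisfy $\partial_s^+f+\partial_t^+f\le0$ on $(0,T)^2$.
Fix $0<\alpha<\beta<T$.
For $\eps>0$, let $(s_\eps,t_\eps)$ minimize the continuous function
\[
f_\eps(s,t):=f(s,t)+\eps^{-1}(s-t)^2-\eps(s+t)
\]
on $[\alpha,\beta]^2$.
If $s_\eps,t_\eps<\beta$, then $\partial_s^+f_\eps$ and $\partial_t^+f_\eps$ are both nonnegative at this point, although their sum is at most $-2\eps$.
Thus $\max\{s_\eps,t_\eps\}=\beta$.
Comparison with the point $(\alpha,\alpha)$ gives
\[
f(s_\eps,t_\eps)+\eps^{-1}(s_\eps-t_\eps)^2\le f(\alpha,\alpha)+2\eps\beta.
\]
Since $f\ge0$, it follows that $(s_\eps,t_\eps)\to(\beta,\beta)$ as $\eps\downarrow0$, and that $f(\beta,\beta)\le f(\alpha,\alpha)$.
Now let $\alpha\downarrow0$.
\end{proof}

\section{Existence of solutions by a semi-implicit scheme}\label{sec:existence}

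In this section we construct solutions near an arbitrary point $p\in\overline D$ and then continue them to prove Theorem~\ref{thm:main}.

Choose $r>0$ so small that, on the closed ball of radius $6r$ about $p$, the energy $\psi$ is bounded below and $c$ is Lipschitz in both variables.
Pick $q\in D$ with $d(p,q)<r$, and set
\[
U:=\{z\mid d(z,q)<r\},\qquad B:=\{z\mid d(z,q)\le5r\}.
\]
Adding a constant to $\psi$ does not affect \eqref{eq:split}, so we assume $\psi\ge0$ on $B$.
Fix $L>0$ such that $c(\cdot,a)$ and $\frac\lambda2d^2(\cdot,a)$ are $L$-Lipschitz on $B$ for every $a\in B$.
Put
\[
K:=2L^2,\qquad g(z,a):=c(z,a)+\frac\lambda2d^2(z,a).
\]
Finally, fix $\tau_0>0$ so small that $1+\lambda\tau_0>0$ and $5r^2/(2\tau_0)>\psi(q)+5Lr$.

\subsection{One step of the scheme}

A step of \eqref{eq:scheme} from $z$ amounts to minimizing the function $F$ of the next lemma.

\begin{lemma}[Discrete EVI]\label{lem:step}
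Let $0<\tau\le\tau_0$, and let $z\in D$ satisfy $d(z,q)\le2r$.
Then $F:=b(\cdot,z)+\frac1{2\tau}d^2(\cdot,z)$ has a unique minimizer $z^+$ on $Z$.
It lies in $D\cap B$, and for all $a\in D$,
\begin{equation}\label{eq:step}
\begin{split}
\frac{d^2(z^+,a)-d^2(z,a)}{2\tau}&+\psi(z^+)-\psi(a)\\
&+c(z,a)+\frac\lambda2d^2(z^+,a)\le K\tau-L\,d(z,z^+).
\end{split}
\end{equation}
In particular, for $a\in D\cap B$ and $\zeta\in\{z,z^+\}$,
\begin{equation}\label{eq:key}
\frac{d^2(z^+,a)-d^2(z,a)}{2\tau}+\psi(z^+)-\psi(a)+g(\zeta,a)\le K\tau.
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa:=\tau^{-1}+\lambda>0$.
If $d(a,q)=5r$, then \eqref{eq:split} gives
\[
F(a)-F(q)\ge-\psi(q)-5Lr+\frac{(3r)^2-(2r)^2}{2\tau}>0.
\]
By Lemma~\ref{lem:reduction}(ii), each point of the set $\{F\le F(q)\}\subset D$ is joined to $q$ by a continuous curve within this set.
Such a curve cannot reach distance $5r$ from $q$, so $\{F\le F(q)\}\subset B$.
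As $F$ is bounded below on $B$, the infimum of $F$ on $Z$ is finite.
Inequality \eqref{eq:convex} at $t=1/2$ yields
\[
\frac\kappa8d^2(a,a')\le\frac{F(a)+F(a')}2-\inf F\quad\text{for }a,a'\in D.
\]
Hence minimizing sequences are Cauchy.
By completeness and lower semicontinuity, they converge to the unique minimizer $z^+$, which lies in $D\cap B$.

Apply \eqref{eq:convex} along a curve $\gamma$ from $z^+$ to $a\in D$ given by Lemma~\ref{lem:reduction}(ii).
Using $F(z^+)\le F(\gamma_t)$, dividing by $t$ and letting $t\downarrow0$, we get $F(z^+)+\frac\kappa2d^2(z^+,a)\le F(a)$.
Write $\delta:=d(z,z^+)$.
By \eqref{eq:split} and the antisymmetry of $c$, this says that the left-hand side of \eqref{eq:step} is at most
\[
-c(z^+,z)-\frac{\delta^2}{2\tau}\le L\delta-\frac{\delta^2}{2\tau}\le2L^2\tau-L\delta,
\]
where we used $c(z,z)=0$ and $(\delta-2L\tau)^2\ge0$.
This proves \eqref{eq:step}.
For $a\in B$ and $\zeta\in\{z,z^+\}$, the quantity $c(z,a)+\frac\lambda2d^2(z^+,a)$ differs from $g(\zeta,a)$ in only one of its two terms, and hence by at most $L\delta$.
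This gives \eqref{eq:key}.
\end{proof}

\subsection{Estimates for discrete solutions}

We first check that the step can be iterated up to the time
\[
T:=\frac{r^2}{\psi(q)+4Lr+K\tau_0}.
\]
Take $a=q$ and $\zeta=z$ in \eqref{eq:key}.
Since $\psi(z^+)\ge0$ and $|g(z,q)|\le2L\,d(z,q)\le4Lr$, we obtain
\[
d^2(z^+,q)\le d^2(z,q)+2r^2\tau/T.
\]
Let $z_0\in D\cap U$ and $\tau=T/N\le\tau_0$ with $N$ a positive integer.
By induction, the recursion $z_{n+1}:=z_n^+$ defines points $z_0,\dots,z_N\in D$ with $d^2(z_n,q)\le(1+2n/N)r^2<(2r)^2$.
We call $(z_n)$ a \emph{discrete solution}.
Taking $a=\zeta=z=z_n$ in \eqref{eq:key} gives the energy estimate
\begin{equation}\label{eq:energy}
\frac{d^2(z_n,z_{n+1})}{2\tau}+\psi(z_{n+1})\le\psi(z_n)+K\tau.
\end{equation}
To a discrete solution we attach the number $\eps:=\tau(\psi(z_0)+2KT)$ and the step function $W_t:=z_{n(t)}$ on $[0,T]$, where $n(t):=\lfloor t/\tau+1/2\rfloor$ is the index of a grid point nearest to $t$.

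\begin{lemma}[Cauchy estimate]\label{lem:cauchy}
Let $(z_n)$ and $(\tilde z_m)$ be discrete solutions with steps $\tau$ and $\tilde\tau$.
Then $d^2(z_n,z_{n+1})\le2\eps$ for $n<N$, and
\[
d^2(W_t,\tilde W_t)\le4\e^{2|\lambda|T}\big(d^2(z_0,\tilde z_0)+2\eps+2\tilde\eps\big)\quad\text{for }t\in[0,T].
\]
\end{lemma}

\begin{proof}
Put $R_n:=\psi(z_n)-\psi(z_{n+1})+2K\tau$.
By \eqref{eq:energy} and $\psi(z_N)\ge0$,
\[
R_n\ge K\tau+\frac{d^2(z_n,z_{n+1})}{2\tau},\qquad \tau\sum_{n<N}R_n\le\eps,
\]
which proves the first claim.
Adding $\psi(\zeta)-\psi(z_{n+1})$ to both sides of \eqref{eq:key}, we find
\begin{equation}\label{eq:residual}
\frac{d^2(z_{n+1},a)-d^2(z_n,a)}{2\tau}\le R_n-\frac\lambda2d^2(\zeta,a)-b(\zeta,a)
\end{equation}
for $a\in D\cap B$ and $\zeta\in\{z_n,z_{n+1}\}$.

For $t=(n+\theta)\tau$ with $\theta\in[0,1]$, let $\mu_t$ be the probability measure that puts mass $1-\theta$ at $z_n$ and mass $\theta$ at $z_{n+1}$.
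Define $\tilde\mu_t$ likewise, and set
\[
Q(t):=\iint d^2(\zeta,a)\dd\mu_t(\zeta)\dd\tilde\mu_t(a).
\]
This function is continuous and piecewise quadratic.
If $n\tau<t<(n+1)\tau$ and $m\tilde\tau<t<(m+1)\tilde\tau$, the product rule gives
\begin{align*}
\frac12Q'(t)={}&\int\frac{d^2(z_{n+1},a)-d^2(z_n,a)}{2\tau}\dd\tilde\mu_t(a)\\
&+\int\frac{d^2(\tilde z_{m+1},a)-d^2(\tilde z_m,a)}{2\tilde\tau}\dd\mu_t(a).
\end{align*}
Bound the first integral by averaging \eqref{eq:residual} in $(\zeta,a)$ with respect to $\mu_t\otimes\tilde\mu_t$.
Bound the second in the same way, with the two discrete solutions exchanged.
The averages of $b$ cancel by antisymmetry, and there remains
\[
\frac12Q'(t)\le R_n+\tilde R_m-\lambda Q(t).
\]
Multiplying by $\e^{2\lambda t}$ and integrating, we get $Q(t)\le\e^{2|\lambda|T}(d^2(z_0,\tilde z_0)+2\eps+2\tilde\eps)$.
Finally, $\mu_t$ and $\tilde\mu_t$ give mass at least $1/2$ to $W_t$ and $\tilde W_t$, respectively, so $d^2(W_t,\tilde W_t)\le4Q(t)$.
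\end{proof}

\subsection{Existence of the solution}

We now pass to the limit.
Note that $U$ is a neighborhood of $p$ and that $T$ does not depend on the initial value in $U$.

\begin{proposition}[Local existence]\label{prop:local}
Every $w_0\in\overline D\cap U$ is the initial value of a solution on $[0,T)$.
\end{proposition}

\begin{proof}
Choose $z_0^k\in D\cap U$ converging to $w_0$, and then steps $\tau_k=T/N_k\to0$ so small that $\eps_k=\tau_k(\psi(z_0^k)+2KT)\to0$.
By Lemma~\ref{lem:cauchy}, the corresponding step functions $W^k$ converge uniformly on $[0,T]$ to a map $w$ with initial value $w_0$.
Their jumps are at most $\sqrt{2\eps_k}\to0$, so $w$ is continuous.

Fix $a\in D$ and $0\le s<t\le T$.
Omitting the index $k$, put $i:=n(s)$ and $j:=n(t)$, so that $i<j$ for large $k$.
By \eqref{eq:energy}, we have $\psi(z_j)\le\psi(z_{n+1})+K(j-i-1)\tau$ for $i\le n<j$.
Averaging \eqref{eq:step} over these $n$ therefore gives
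\begin{multline*}
\frac{d^2(z_j,a)-d^2(z_i,a)}{2(j-i)\tau}+\psi(z_j)-\psi(a)\\
+\frac1{j-i}\sum_{n=i}^{j-1}\Big(c(z_n,a)+\frac\lambda2d^2(z_{n+1},a)\Big)\le K(j-i)\tau.
\end{multline*}
As $k\to\infty$, we have $i\tau\to s$, $j\tau\to t$ and $\max_n d(z_n,w_{n\tau})\to0$.
Since $c(\cdot,a)$ and $d^2(\cdot,a)$ are continuous on $Z$ and $w([0,T])$ is compact, the $n$th summand differs from $g(w_{n\tau},a)$ by $o(1)$, uniformly in $n$.
The convergence of Riemann sums and the lower semicontinuity of $\psi$ yield
\begin{equation}\label{eq:twotime}
\begin{split}
\frac{d^2(w_t,a)-d^2(w_s,a)}{2(t-s)}&+\psi(w_t)-\psi(a)\\
&+\frac1{t-s}\int_s^tg(w_\rho,a)\dd\rho\le K(t-s).
\end{split}
\end{equation}
In particular $\psi(w_t)<+\infty$, that is, $w_t\in D$, for every $t\in(0,T]$.
Now fix $s\in(0,T)$ and let $t\downarrow s$ in \eqref{eq:twotime}.
The mean of $g$ tends to $g(w_s,a)$, and $\liminf_{t\downarrow s}\psi(w_t)\ge\psi(w_s)$.
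In view of \eqref{eq:split}, this gives \eqref{eq:single} at time $s$.
By Lemma~\ref{lem:reduction}(iii), $w$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness and \eqref{eq:stability} follow from Proposition~\ref{prop:contraction}.
Let $w_0\in\overline D$.
Proposition~\ref{prop:local} with $p=w_0$ gives a local solution.
By uniqueness, all solutions starting from $w_0$ are restrictions of one solution $w$ on a maximal interval $[0,T^*)$.

Suppose that $T^*<+\infty$.
Comparing $w$ with its time translates by Proposition~\ref{prop:contraction}, we get
\[
d(w_s,w_t)\le\e^{|\lambda|T^*}d(w_0,w_{t-s})\quad\text{for }0\le s<t<T^*.
\]
Hence $w$ is uniformly continuous, and $w_t$ converges to some $p\in\overline D$ as $t\uparrow T^*$.
Take $U$ and $T$ for this point $p$, and choose $s\in(0,T^*)$ with $w_s\in U$ and $s+T>T^*$.
Proposition~\ref{prop:local} gives a solution on $[0,T)$ starting from $w_s$.
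By uniqueness it agrees with $w_{s+\cdot}$ on $[0,T^*-s)$, so it extends $w$ to a solution on $[0,s+T)$.
This contradicts maximality, and therefore $T^*=+\infty$.
\end{proof}

\end{document}
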